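# Universal Quantum Computer Simulation Beyond 50 Qubits with Proven Accuracy Using Dithered State-Vector Storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simulator JUQCS-50 reaches 50 qubits on JUPITER by storing each amplitude in 16 bits, without an error bound for general circuits. We present an algorithm that handles more qubits on the same hardware and has an error bound for every circuit. It combines (1) dithered rounding, whose error is exactly a global depolarizing channel of known strength; (2) an estimator that removes this channel and leaves an error proportional to $2^{-N/2}$ for $N$ qubits; and (3) a code that can use less than one bit per amplitude. In the state-vector memory allocated by JUQCS-50, expectation values have a root-mean-square error of at most $10^{-3}$ for all circuits of depth up to 3448 on 51 qubits, 222 on 52 qubits, and 48 on 53 qubits. The memory of the whole machine adds one qubit to each figure. We also prove that a simulator that reads $Q\le N$ circuit stages once each needs $\Theta(2^{N(1-1/2Q)})$ stored bits at constant accuracy, and that this amount suffices. All results are analytical; no simulation was run.

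## 1. Introduction

Quantum algorithms and processors are validated against classical simulations, and the size of a general-purpose simulation is limited by memory. De Raedt et al. [1] raised the record to 50 qubits with JUQCS-50, which runs on 16,384 GH200 superchips of JUPITER and keeps two bytes per amplitude. They note that the loss of accuracy caused by this encoding is hard to predict. In their 50-qubit adder, some expectation values are off by 0.02.

Using fewer bits looks unpromising, because the stored vector then soon has little overlap with the true state. However, expectation values do not require a large overlap. If the storage error has the same known variance in every direction, its mean effect can be subtracted. What remains is a fluctuation that averages over $2^N$ amplitudes. At $N=52$, a vector with fidelity $2\times10^{-5}$ then determines any given expectation value to about $10^{-3}$.

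The contributions of this paper are:

- A full-state algorithm with an unbiased estimator and a variance bound valid for every circuit. Its operation count is linear in the number of gates.
- A memory bound that holds for all states and at all times during the in-place update.
- Explicit parameters for 50 to 57 qubits on JUPITER.
- Matching upper and lower bounds on the storage of any simulator that reads the circuit once.

Section 2 formulates the problem and Section 3 reviews earlier work. Section 4 develops the algorithm. Sections 5 and 6 give the performance criteria and the results. Section 7 treats adder circuits, and Section 8 concludes. The optimality theorem is proved in the appendices.

## 2. Problem statement

A circuit of $N_g$ one- and two-qubit gates prepares a state $\psi$ from $|0\dots0\rangle$. We want $\langle\psi|O|\psi\rangle$ for observables with $\|O\|\le1$, which may be chosen after the run. Put $D=2^N$. Where convenient, we view a state as a real vector of dimension $d=2D$.

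JUQCS-50 allocates 128 GiB for the state on each of 16,384 superchips, or $2^{54}$ bits in total. This leaves $b=2^{54-N}$ bits per amplitude: 16 bits at $N=50$, four at $N=52$, and one at $N=54$. A method for $N>50$ therefore has to

1. tolerate rounding errors much larger than the state itself;
2. work whether the amplitudes are concentrated or spread out; and
3. update the state without a second copy.

## 3. Current State of the Art

### 3.1 State vector simulation

The 48-qubit simulation of Ref. [2] introduced the byte encoding used in Ref. [1]. Work from 2026 still gives 50 qubits as the limit of general-purpose state vector simulation [3,4], and we know of no larger run.

Pednault et al. [5], building on Ref. [6], proposed simulating 53 and 54 qubits by keeping the state on disk and processing it slice by slice. We adopt their organization into passes. In single precision, a 54-qubit state occupies 128 PiB, compared with 2 PiB here.

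### 3.2 Lossy compression

Wu et al. [7] compress blocks of amplitudes and bound the fidelity, with a compression ratio that depends on the state. Huffman et al. [8] study scalar and vector quantization.

Betelu [9] analyzes a logarithmic format and uses randomized rounding against bias. At 50 qubits and a squared norm error of $1/4$, his estimates allow 475 error-prone gates with 16 bits for random states, and 13 in the worst case. With 8 bits they allow two and one. All these methods aim to keep the stored vector close to the true one.

### 3.3 Recomputation and sketching

Recursive and path-summing methods save memory at the price of a run time that grows faster than linearly with depth [10,11].

A single state can be compressed to about $2^{N/2}$ bits while preserving expectation values, as shown by Raz [12] and, with an efficient algorithm, by Gosset and Smolin [13]. This size is optimal [13,14], even for interactive protocols [15,16]. These results are the closest in spirit to ours, but they compress a state once and do not evolve it.

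### 3.4 Summary

Existing simulators with linear run time keep many bits per amplitude, while sketches keep very few but are static. Our algorithm connects the two regimes. It uses subtractive dither [17], entropy-coded dithered quantization [18], and the inversion of global depolarizing noise familiar from error mitigation [19]. What is new is their combination into a simulator whose noise is exactly depolarizing, the resulting accuracy and memory guarantees, and the tight storage bound for several stages.

## 4. Innovations Realized

### 4.1 Passes and dithered storage

In a *pass*, $m$ qubits are active and $k=N-m$ are inactive. Fixing the values of the inactive qubits divides the state into $K=2^k$ *blocks*. A pass may contain any number of gates, provided each is diagonal in the inactive qubits. Its unitary $U_t$ then acts on each block separately.

Write the circuit as $U_Q\cdots U_1$ and let $y_0=|0\dots0\rangle$. Pass $t$ takes the blocks of $y_{t-1}$ one at a time. It decodes the block into a high-precision workspace, frees the old code, applies the gates, and encodes the resulting block of $x_t=U_ty_{t-1}$.

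The encoding has one parameter $\eta>0$. Define

$$G_t=(1+\eta)^t,\qquad G=G_Q,\qquad v_t=\frac{\eta G_{t-1}}{d},\qquad \Delta_t=\sqrt{12v_t}.$$

For every real component $i$, take a dither $u_i$ uniform on $[-\frac12,\frac12)$. The stored integer and the decoded value are

$$q_i=\operatorname{round}(x_{t,i}/\Delta_t+u_i),\qquad y_{t,i}=\Delta_t(q_i-u_i). \tag{1}$$

The step $\Delta_t$ is the same for all amplitudes, and the vector is never renormalized.

For any fixed $x_{t,i}$, the argument of the rounding is uniform modulo one. The error $y_{t,i}-x_{t,i}$ is therefore uniform on an interval of length $\Delta_t$ centered at zero. It has variance $v_t$ and fourth moment $\frac95v_t^2$, whatever the state.

The dithers must be independent between passes, but only four-wise independent within a pass. A random cubic polynomial over $\mathrm{GF}(2^{64})$, evaluated at $i$, gives 64 binary digits of $u_i$ with this property. Further polynomials give further digits. Only their coefficients are stored.

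### 4.2 Removal of the storage noise

The estimator is

$$\widehat O=\langle y_Q|O|y_Q\rangle-(G-1)\frac{\operatorname{tr}O}{D}. \tag{2}$$

**Lemma 1.** Let $y_t=U_ty_{t-1}+e_t$. Suppose that, given everything before pass $t$, the real components of $e_t$ are four-wise independent and symmetric, with variance $v_t$ and fourth moment at most $3v_t^2$. Then

$$\mathbb E\,|y_Q\rangle\langle y_Q|=|\psi\rangle\langle\psi|+(G-1)\frac{I}{D}, \tag{3}$$

and for every Hermitian $O$,

$$\operatorname{Var}\widehat O\le\frac1D\Big[2(G-1)\langle\psi|O^2|\psi\rangle+(G-1)^2\frac{\operatorname{tr}O^2}{D}\Big]. \tag{4}$$

*Proof.* Let $O_t=V_t^\dagger OV_t$ with $V_t=U_Q\cdots U_{t+1}$, and define

$$M_t=\langle y_t|O_t|y_t\rangle-(G_t-1)\operatorname{tr}O/D .$$

Then $M_0=\langle\psi|O|\psi\rangle$ and $M_Q=\widehat O$. Let $A$ be the real symmetric $d\times d$ matrix representing $O_t$, so that $\operatorname{tr}A=2\operatorname{tr}O$ and $\operatorname{tr}A^2=2\operatorname{tr}O^2$. With $\nu_t=G_t-G_{t-1}=dv_t$,

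$$M_t-M_{t-1}=2e_t^TAx_t+\big(e_t^TAe_t-v_t\operatorname{tr}A\big).$$

Both terms have conditional mean zero. Hence $M_t$ is a martingale, and since $O$ is arbitrary, Eq. (3) follows.

The two terms are uncorrelated because odd moments vanish. The conditional variance of the increment is

$$4v_t\|Ax_t\|^2+2v_t^2\operatorname{tr}A^2+\sum_i(\mathbb Ee_{t,i}^4-3v_t^2)A_{ii}^2 ,$$

and the last sum is not positive. Put $\tau=\operatorname{tr}O^2/D$. The martingale property for the observable $O^2$ gives

$$\mathbb E\|Ax_t\|^2=\langle\psi|O^2|\psi\rangle+(G_{t-1}-1)\tau .$$

Martingale increments are orthogonal, so

$$\operatorname{Var}\widehat O\le\frac1D\sum_t\Big[2\nu_t\langle\psi|O^2|\psi\rangle+\big(2\nu_t(G_{t-1}-1)+\nu_t^2\big)\tau\Big].$$

The coefficient of $\tau$ equals $(G_t-1)^2-(G_{t-1}-1)^2$, so the sum telescopes to Eq. (4). ∎

For $\|O\|\le1$, the right side of Eq. (4) is at most $(G^2-1)/D$. The noise may thus carry far more weight than the state, as long as $G\ll2^{N/2}$.

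### 4.3 Encoding and in-place update

The integers $q_i$ are arithmetically coded with the probabilities

$$p(q\,|\,u)=\frac{e^{-\lambda(q-u)^2}}{Z(u)},\qquad Z(u)=\sum_{q\in\mathbb Z}e^{-\lambda(q-u)^2}.$$

By Eq. (1), the ideal code length of component $i$, in nats, is

$$-\ln p(q_i|u_i)=\lambda\,y_{t,i}^2/\Delta_t^2+\ln Z(u_i). \tag{5}$$

The total length depends on the vector only through its norm, so the distribution of the amplitudes is irrelevant. Put

$$\mu=\frac{\lambda(1+\eta)}{12\eta},\qquad \zeta=\int_{-1/2}^{1/2}\ln Z(u)\,du .$$

Since $\mathbb E\|y_t\|^2=G_t$ and $\lambda G_t/\Delta_t^2=\mu d$, the mean total length is $d(\mu+\zeta)$ after every pass.

Two choices of $\lambda$ are useful.

*Small $\eta$.* Take $\lambda=6\eta/(1+\eta)$, so that $\mu=\frac12$. Jensen's inequality gives $\zeta\le\ln\int Z=\frac12\ln(\pi/\lambda)$.

*Large $\eta$.* Take $\lambda=\pi\sqrt\eta$. Because $\sum_{n=1}^{q}(2n-1\mp2u)=q^2\mp2qu$, expanding the following product produces every term of $Z(u)$, together with other positive terms:

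$$Z(u)\le e^{-\lambda u^2}\prod_{n\ge1}\big(1+e^{-\lambda(2n-1-2u)}\big)\big(1+e^{-\lambda(2n-1+2u)}\big).$$

Taking logarithms and integrating over $u$,

$$\zeta\le-\frac{\lambda}{12}+\int_0^\infty\ln(1+e^{-\lambda w})\,dw=-\frac\lambda{12}+\frac{\pi^2}{12\lambda}.$$

Hence $\mu+\zeta\le\pi/(6\sqrt\eta)$.

With the better of the two choices, the mean number of bits per complex amplitude is at most

$$R(\eta)=\min\left\{\log_2\!\Big[\frac{\pi e}{6}\Big(1+\frac1\eta\Big)\Big],\ \frac{\pi}{3\ln2\,\sqrt\eta}\right\}. \tag{6}$$

During a pass, the codes of blocks with small norm grow, and those of blocks with large norm shrink. A poor processing order could therefore overflow the store in the middle of a pass. We process the blocks **in order of decreasing norm**. The $K$ norms are accumulated while the preceding pass writes its output.

**Lemma 2.** For any $\sigma>0$, the probability that the total ideal code length exceeds $(R(\eta)+\sigma)D$ bits at some time during a given pass is at most $170\,\mu^2\sigma^{-2}2^{-m}$.

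*Proof.* Let $n=d/K$. Let $w_B$ be the squared norm of block $B$ of $y_{t-1}$, which $U_t$ preserves, and let $W=\sum_Bw_B$. By Eq. (5), the old and new code lengths of $B$ are

$$\frac{\lambda w_B}{\Delta_{t-1}^2}+n\zeta+\alpha_B\qquad\text{and}\qquad\frac{\lambda(w_B+nv_t+\gamma_B)}{\Delta_t^2}+n\zeta+\alpha_B' .$$

Here $\alpha_B$ and $\alpha_B'$ are the sums of $\ln Z(u_i)-\zeta$ over the old and new dithers of the block, and $\gamma_B=2e_B^Tx_B+\|e_B\|^2-nv_t$.

First omit $\alpha_B,\alpha'_B,\gamma_B$. Processing $B$ then changes the total length by $\lambda(nv_t-\eta w_B)/\Delta_t^2$. In our order these changes are nondecreasing. The total is therefore a convex function of the number of processed blocks, and is largest at the start or the end of the pass. Both end values are at most $d(\mu+\zeta)+\mu d\,|W/G_{t-1}-1|$.

Restoring the omitted terms, the length never exceeds $d(\mu+\zeta)+X$, where

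$$X=\mu d\Big|\frac W{G_{t-1}}-1\Big|+\sum_B\Big(|\alpha_B|+|\alpha'_B|+\frac{\mu d}{G_t}|\gamma_B|\Big).$$

In the first pass there is no old code and the length only grows, so the same bound holds with $\alpha_B=0$.

We bound the root-mean-square (rms) size of each part of $X$.

- Lemma 1 with $O=I$ gives $\operatorname{Var}W\le G_{t-1}^2/D$. The first term contributes at most $2\mu\sqrt D$.
- We have $\sum_B\mathbb E\gamma_B^2\le4v_tG_{t-1}+2dv_t^2\le G_t^2/D$. By Cauchy–Schwarz, the $\gamma$ terms contribute at most $2\mu\sqrt{KD}$.
- Pairing $q$ with $-q$ gives $Z(u)\ge e^{-\lambda/4}Z(0)$, and Poisson summation gives $Z(u)\le Z(0)$. So $\ln Z(u)$ has standard deviation at most $\lambda/8\le3\mu/2$. The $\alpha$ and $\alpha'$ terms together contribute at most $3\mu\sqrt{2KD}$.

Thus $\mathbb EX^2\le81\mu^2KD$. Markov's inequality for $X^2$ at the threshold $(\sigma D\ln2)^2$, with $K/D=2^{-m}$, completes the proof. ∎

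### 4.4 Number of passes

Noise is added once per pass, regardless of the number of gates in it. Below, depth counts layers of gates on disjoint qubits. Single-qubit gates may be merged into adjacent two-qubit gates.

**Lemma 3.**

(i) If $2^r(k+1)+k\le N$ for an integer $r\ge1$, then $Q$ passes suffice for every circuit of depth $r(Q-1)$.

(ii) Suppose the gates act on neighbors in a graph containing two sets of $k$ qubits at distance $a\ge2$. Then $Q$ passes suffice for depth $(a-1)(Q-1)$.

*Proof.* (i) Pad the layers with identity gates so that each covers all qubits, and put $\tau_j=r(j-1)$. We choose a set $A_j$ of $k$ or $k+1$ qubits that is a union of gate supports in layer $\tau_j+1$. Pass $j$ makes $k$ of these qubits inactive and executes every gate it can reach without touching $A_j$. We show by induction that it completes the first $\tau_j$ layers. For $j=1$ there is nothing to show.

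After pass $j$, every unexecuted gate lies in the forward light cone of the gates on $A_j$ in layer $\tau_j+1$. Up to layer $\tau_{j+1}$, this cone covers at most $2^{r-1}(k+1)$ qubits. The gates of the next layer that meet these qubits cover at most $2^r(k+1)$. At least $k$ qubits remain, and we choose $A_{j+1}$ among them. No unexecuted gate in the first $\tau_{j+1}$ layers touches $A_{j+1}$, so pass $j+1$ completes those layers.

(ii) Use the two sets alternately as the inactive set $A_j$. Let $a_j(g)$ be the distance from the qubits of gate $g$ to $A_j$. Let $C_j$ consist of the gates whose layer is at most $(j-1)(a-1)+a_j(g)$.

The values of $a_j$ for two gates sharing a qubit differ by at most one, so $C_j$ contains all predecessors of its members. No gate of $C_1$ touches $A_1$. For $j>1$, a gate of $C_j$ that touches $A_j$ has $a_{j-1}(g)\ge a-1$ and so belongs to $C_{j-1}$. Hence pass $j$ can complete $C_j$. ∎

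### 4.5 Finite-precision arithmetic

Suppose that decoding and gate arithmetic produce $x_t=U_ty_{t-1}+r_t$, where $r_t$ is fixed before pass $t$ is dithered and $\|r_t\|\le\delta\|y_{t-1}\|$. The dither errors $e_t$ still satisfy the hypotheses of Lemma 1. The lemma therefore applies to the auxiliary sequence $z_t=U_tz_{t-1}+e_t$ with $z_0=y_0$.

For $f_t=y_t-z_t$ we have $\|f_t\|\le(1+\delta)\|f_{t-1}\|+\delta\|z_{t-1}\|$. The rms norm of $f_Q$ is thus at most $((1+\delta)^Q-1)\sqrt G$. Rounding changes $\widehat O$ in mean absolute value by at most

$$\mathbb E\big[\|f_Q\|(2\|z_Q\|+\|f_Q\|)\big]\le\big((1+\delta)^{2Q}-1\big)G. \tag{7}$$

## 5. Performance criteria

The main criterion is the rms error of $\widehat O$, taken over the dithers, for the worst circuit and the worst observable. Results are stated in exact arithmetic, and Eq. (7) gives the additional effect of rounding.

Cost is measured in stored bits and arithmetic operations. One evaluation of the coder's distribution function counts as one operation. Evaluating observables only reads the final code and adds no noise. A Pauli string, for example, is evaluated by decoding two half-blocks at a time.

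Equation (4) also controls measurement statistics. For a projective measurement with $J$ outcomes, the variances of all the estimated probabilities sum to at most $(G^2-1)/D$. Their expected total absolute error is at most $\sqrt{J(G^2-1)/D}$.

Sampling complete bit strings is a different task. By Eq. (3), the ensemble has fidelity about $1/G$, so faithful samples require $Q\eta\ll1$. We do not claim them outside that range.

To judge optimality, we define a *one-sweep simulator*. It receives arbitrary unitaries $U_1,\dots,U_Q$ in order and keeps only $S$ bits after each. It then receives $O$ and must output $\langle\psi|O|\psi\rangle$ to within $\varepsilon$ with probability at least $2/3$. Computation, temporary workspace, and a reusable random string are free. Let $S^*(N,Q,\varepsilon)$ be the least possible $S$.

## 6. Performance Results

### 6.1 Guarantee for arbitrary circuits

Lemmas 1 and 2 give the main result.

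**Theorem 1.** For every $N$-qubit circuit divided into $Q$ passes with $m$ active qubits, and all $\eta,\sigma>0$:

(a) For each $O$ with $\|O\|\le1$, the estimator (2) is unbiased and has rms error at most

$$2^{-N/2}\sqrt{(1+\eta)^{2Q}-1}. \tag{8}$$

(b) The ideal code length never exceeds $(R(\eta)+\sigma)2^N$ bits, except with probability at most $170\,Q\mu^2\sigma^{-2}2^{-m}$.

(c) The run takes $O((N_g+Q)2^N)$ operations and a workspace of $2^m$ amplitudes.

Part (a) refers to a run that is never interrupted. A run with a finite store is identical to it unless the store overflows, and an overflow is detected.

For a target error $\varepsilon>2^{-N/2}$, put $\Lambda=\ln(\varepsilon2^{N/2})$ and $\eta=e^{\Lambda/Q}-1\ge\Lambda/Q$. Equation (6) gives

$$R\le\log_2(1+Q/\Lambda)+0.51 .$$

In comparison, making the rms error of the vector itself equal to $\varepsilon$ requires $G-1=\varepsilon^2$, or about $\log_2(Q/\varepsilon^2)$ bits. The saving is about $\log_2(\Lambda/\varepsilon^2)$ bits per amplitude.

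### 6.2 Capacity of JUPITER

JUPITER has 23,536 superchips with 216 GiB each [1]. We take $m=44$, so the FP64 workspace occupies 16 GiB on each of 16,384 GPUs. This is half of the GPU memory that JUQCS-50 leaves outside its state vector. We consider two stores:

- **A:** $2^{54}$ bits, exactly the state-vector allocation of JUQCS-50.
- **B:** $2^{55}$ bits, using 179 GiB on each of the 23,536 superchips. With the workspace, a superchip holds at most 195 GiB.

The store is a common pool of 64 KiB pages. It needs neither a power-of-two number of superchips nor a state that is balanced among them.

Coding is done in independent tiles of $2^{18}$ amplitudes. A tile is spanned by 18 qubits that are active in both the writing and the reading pass. At least $2m-N\ge31$ qubits qualify. Termination and a length field cost at most 66 bits per tile.

Tiles with the same writing block and reading block share a chain of pages. Partly filled pages then waste at most $2^{2k+20}$ bits over two generations of code. For all cases below, these overheads and a 64-bit link per page total less than 0.4% of the store.

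Of the $b$ available bits per amplitude, we reserve 1% for format overhead and 1% for fluctuations. That is, we set $\sigma=0.01b$ and choose $\eta$ with $R(\eta)\le0.98b$.

**Table 1.** Guaranteed capacity. The pass counts satisfy $(1+\eta)^Q\le\varepsilon2^{N/2}$ for both stores. Depths are for $\varepsilon=10^{-3}$ and arbitrary connectivity. They follow from Lemma 3(i), with $r=2$ for $N\le54$ and $r=1$ otherwise.

| $b$ | $\eta$ | Passes, $\varepsilon=10^{-3}$ | Passes, $\varepsilon=10^{-6}$ | $N$ (A) | Depth (A) | $N$ (B) | Depth (B) |
|---|---|---|---|---|---|---|---|
| 16 | $2.72\times10^{-5}$ | 380,000 | 120,000 | 50 | 759,998 | 51 | 759,998 |
| 8 | $6.26\times10^{-3}$ | 1725 | 618 | 51 | 3448 | 52 | 3448 |
| 4 | 0.104 | 112 | 42 | 52 | 222 | 53 | 222 |
| 2 | 0.577 | 25 | 9 | 53 | 48 | 54 | 48 |
| 1 | 2.38 | 9 | 4 | 54 | 16 | 55 | 8 |
| 1/2 | 9.51 | 5 | 2 | 55 | 4 | 56 | 4 |
| 1/4 | 38.1 | 3 | 1 | 56 | 2 | 57 | 2 |

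For example, at $N=52$ in store A, $R(0.104)<3.92$ and $1.104^{112}<6.6\times10^4<10^{-3}\cdot2^{26}$.

By Theorem 1(b), the overflow probability is below $10^{-4}$ in every row. All rows have $G\le1.3\times10^5$, so the rounding term (7) is below $3\times10^{-5}$ when $Q\delta\le10^{-10}$. For very long circuits, this term must be included in the error budget.

Local circuits can be much deeper. On a $6\times9$ lattice, the ten qubits nearest one corner are at distance seven from the ten nearest the opposite corner. Lemma 3(ii) then covers 54 qubits to depth 48 in store A and depth 144 in store B.

On a chain, $a-1=88-N$. In store B this covers 54 qubits to depth 816 and 56 qubits to depth 128.

Each pass reads and writes the store once, and runs a 44-qubit FP64 simulation on each of its $2^{N-44}$ blocks. The work per gate doubles with each added qubit, as in any state vector method. Exchanges inside the workspace move FP64 data, so we claim no reduction in elapsed time relative to Ref. [1].

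### 6.3 Optimal storage

Theorem 1 shows that storage can fall below one bit per amplitude. The next theorem determines how far it can fall.

**Theorem 2.** Fix $0<\varepsilon<1$. For all sufficiently large $N$ and all $1\le Q\le N$,

$$\frac{D^{1-1/(2Q)}}{700}-\ln(20Q)-2\ \le\ S^*(N,Q,\varepsilon)\ \le\ \frac{700}{\varepsilon}\,D^{1-1/(2Q)}.$$

The case $Q=1$ is the known $\Theta(2^{N/2})$ bound [12–14]. A similar exponent occurs in the classical simulation of quantum query algorithms [20], where the resource is queries and not memory.

The upper bound (Appendix A) uses the estimator (2) with a different code, one that is economical in bits but not in time. The lower bound (Appendix B) uses random stages. It does not constrain methods that reread earlier gates or exploit circuit structure.

### 6.4 Summary

At $N=50$, the algorithm provides the error bound for general circuits that byte encoding lacks. Above 50, each halving of the bits per amplitude adds a qubit and reduces the number of passes. For one-sweep simulators, Theorem 2 shows that such a trade-off cannot be avoided.

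## 7. Application: Adder Circuits

The application in Ref. [1] adds register $R1$ to register $R2$. It consists of a Fourier transform on $R2$, controlled phase shifts, and the inverse transform.

This circuit needs two passes. The first has $R1$ active and prepares any state of that register. The second has $R2$ active, prepares it, and performs the addition. The controlled phase shifts are diagonal, so $R1$ need not be active during the addition.

**Table 2.** Upper bounds on the rms error of any expectation value after the adder, from Eq. (8) with $Q=2$ and store A.

| Qubits | Register size | Bits per amplitude | Error bound |
|---|---|---|---|
| 50 | 25 | 16 | $3.2\times10^{-10}$ |
| 52 | 26 | 4 | $1.1\times10^{-8}$ |
| 54 | 27 | 1 | $8.5\times10^{-8}$ |
| 56 | 28 | 1/4 | $5.7\times10^{-6}$ |

For the 50-qubit adder, Ref. [1] reports correct $z$-components, and deviations of up to $2\times10^{-2}$ in the $x$- and $y$-components. With the same state-vector memory, our bound is more than seven orders of magnitude below that deviation. It remains more than three orders below it with six more qubits. The bounds also hold when the registers start in arbitrary superpositions.

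The Hadamard benchmark of Ref. [1] likewise takes two passes and obeys the same bounds. Byte encoding is exact on that particular circuit, whereas dithering is not.

## 8. Conclusion

Rounding with a common step and subtractive dither turns storage error into depolarizing noise that can be subtracted from expectation values. The fidelity that a simulator must maintain then drops from nearly one to about $2^{-N/2}/\varepsilon$.

With the memory of JUPITER and an rms error of $10^{-3}$, this covers all 52-qubit circuits to depth 3448 and all 54-qubit circuits to depth 48. It covers local or structured circuits on more qubits. At constant accuracy, the same principle attains the optimal storage of one-sweep simulation up to a constant factor.

These are guarantees for an algorithm that has not been implemented, and the 50-qubit run of Ref. [1] remains the largest executed simulation of this kind known to us. The next steps are a GPU implementation of the coder and a measurement of its elapsed time.

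## Appendix A. Upper bound in Theorem 2

We replace Eq. (1) by the signs of random projections, in the spirit of Ref. [21]. Choose $\eta$ so that $G=\varepsilon\sqrt D/16$, and let $S=\lceil2\pi D/\eta\rceil$.

In pass $t$, write $x=x_t$, $\hat x=x/\|x\|$ and $v=v_t$. The random string supplies fresh standard Gaussian vectors $g_1,\dots,g_S\in\mathbb R^d$. Store independent random signs $s_j$ with

$$\mathbb E[s_j|g_j]=\beta\operatorname{sgn}(g_j\cdot\hat x),\qquad \beta=\|x\|\sqrt{\pi/(2vS)},$$

and decode them as $y_t=\sqrt{v/S}\sum_js_jg_j$.

Since $vS\ge\pi G_{t-1}$, we have $\beta\le1$ whenever $\|x\|^2\le2G_{t-1}$. Otherwise the simulator aborts. For the analysis, we continue an aborted run by adding exact Gaussian noise of variance $v$.

The signs are independent of the components of the $g_j$ orthogonal to $\hat x$. So the component of $y_t$ orthogonal to $\hat x$ is Gaussian with variance $v$ in each direction. The parallel component has mean $\|x\|$ and variance at most $v$.

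Add and subtract an independent $N(0,v)$ multiple of $\hat x$. This gives $y_t=x+e_t+r_t$, where, given the past,

$$e_t\sim N(0,vI),\qquad \mathbb Er_t=0,\qquad \mathbb E\|r_t\|^2\le2v .$$

Lemma 1 applies to $z_t=U_tz_{t-1}+e_t$ with $z_0=y_0$. The difference $f_t=y_t-z_t$ is a sum of orthogonal increments, so $\mathbb E\|f_t\|^2\le2\sum_{j\le t}v_j\le G_t/D$. Therefore

$$\mathbb E\big|\widehat O-\langle\psi|O|\psi\rangle\big|\le\frac G{\sqrt D}+\frac{2G}{\sqrt D}+\frac GD\le\frac\varepsilon4 .$$

An abort in pass $t+1$ requires $\|z_t\|^2>1.44G_t$ or $\|f_t\|^2>0.04G_t$. By the inequalities of Chebyshev and Markov, this has probability at most $31/D$. The total failure probability is at most $1/4+31Q/D$, which is below $1/3$ for large $N$.

For large $N$ we also have $G\ge D^{1/4}$. Since $Q\le N$, this gives $G^{1/Q}\ge2^{1/4}$, and so

$$\eta=G^{1/Q}-1\ge0.15\,G^{1/Q}\ge0.15\,(\varepsilon/16)\,D^{1/(2Q)}.$$

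The stated bound on $S$ follows. ∎

## Appendix B. Lower bound in Theorem 2

All vectors in this appendix lie in $\mathbb R^D$. Let $H_\ell$ be the space of traceless symmetric tensors of order $\ell$, equivalently the spherical harmonics of degree $\ell$. The group $O(D)$ acts irreducibly on $H_\ell$ through $U^{\otimes\ell}$. For $1\le\ell\le D$, its dimension satisfies

$$h_\ell\le\binom{D+\ell-1}{\ell}\le(2eD/\ell)^\ell .$$

### B.1 Information retained about one stage

The comparison with Gaussian matrices below is related to the technique of Ref. [22].

**Lemma 4.** Let $A\subset O(D)$ have Haar measure at least $e^{-s}$, and let $1\le\ell\le s$. The average of $U^{\otimes\ell}$ over $A$, restricted to $H_\ell$, has operator norm at most $(6es/D)^{\ell/2}$.

*Proof.* For unit vectors $a,b\in H_\ell$, put $\phi(X)=\langle a,X^{\otimes\ell}b\rangle$. As a polynomial in the entries of $X$, it has a symmetric, traceless coefficient tensor of norm one. For a standard Gaussian matrix $X$, it therefore lies in the $\ell$th Wiener chaos and has $\mathbb E\phi^2=\ell!$. Gaussian hypercontractivity [23] gives

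$$\|\phi(X)\|_{L^p}\le(p-1)^{\ell/2}\sqrt{\ell!}\qquad(p\ge2).$$

Write $X=UP$, where $U$ is Haar distributed and independent of $P=(X^TX)^{1/2}$. The operator $\mathbb EP^{\otimes\ell}$ commutes with $O(D)$ and preserves the symmetric tensors. These contain $H_\ell$ with multiplicity one, so the operator acts on $H_\ell$ as a scalar $c_\ell$.

Evaluate it on the traceless tensor $z^{\otimes\ell}$, where $z=(1,i,0,\dots,0)/\sqrt2$. Jensen's inequality gives

$$c_\ell=\mathbb E\Big(\frac{P_{11}+P_{22}}2\Big)^\ell\ge\Big(\frac{\mathbb E\operatorname{tr}P}{D}\Big)^\ell .$$

We have $\mathbb E\operatorname{tr}P^2=D^2$ and $\mathbb E\operatorname{tr}P^4=D^2(2D+1)$. Hölder's inequality then gives $\mathbb E\operatorname{tr}P\ge D^2/\sqrt{2D+1}$, and so $c_\ell\ge(D/3)^{\ell/2}$.

Since $\mathbb E[\phi(X)|U]=c_\ell\phi(U)$, we get $\|\phi(U)\|_{L^p}\le\|\phi(X)\|_{L^p}/c_\ell$. Taking $p=2s/\ell$ and using $\ell!\le\ell^\ell$,

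$$\big|\mathbb E[\phi(U)\,|\,U\in A]\big|\le e^{s/p}\|\phi(U)\|_{L^p}\le e^{\ell/2}\Big(\frac{2s}\ell\Big)^{\ell/2}\ell^{\ell/2}\Big(\frac3D\Big)^{\ell/2}=\Big(\frac{6es}{D}\Big)^{\ell/2}.\qquad∎$$

### B.2 Information visible to a random observable

As in Ref. [15], we average over subspaces. Let $F=1+\sum_{\ell\ge1}F_\ell$ be a bounded probability density on the unit sphere, expanded in spherical harmonics. For a subspace $E$ of dimension $D/2$, let $\bar F(E)$ be the mean of $F$ over the unit sphere of $E$. For uniformly random $E$, the Funk–Hecke formula gives

$$\|\bar F-1\|_2^2=\sum_{\ell\ge1}\kappa_\ell\|F_\ell\|_2^2,\qquad\kappa_\ell=\mathbb EP_\ell(x\cdot y). \tag{9}$$

Here $x,y$ are independent uniform unit vectors in $E$, and $P_\ell$ is the Gegenbauer polynomial for dimension $D$ with $P_\ell(1)=1$.

For odd $\ell$, $\kappa_\ell=0$. For $\ell=2j$, with $(\cdot)_j$ the rising factorial,

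$$P_{2j}(t)=(-1)^j\frac{(1/2)_j}{((D-1)/2)_j}\,{}_2F_1\big(-j,\,j+\tfrac D2-1;\,\tfrac12;\,t^2\big).$$

Also $\mathbb E(x\cdot y)^{2i}=(1/2)_i/(D/4)_i$. Averaging therefore replaces the hypergeometric factor by ${}_2F_1(-j,j+\frac D2-1;\frac D4;1)$, which equals $(-1)^j$ by the Chu–Vandermonde identity. Hence

$$\kappa_{2j}=\prod_{i=1}^j\frac{2i-1}{D+2i-3}\le\Big(\frac{2j}D\Big)^j, \tag{10}$$

and $\kappa_{2j}$ decreases with $j$.

### B.3 Completion of the proof

Draw $U_1,\dots,U_Q$ independently from $O(D)$ with Haar measure. Draw a uniformly random subspace $E$ of dimension $D/2$ containing $\psi$, with projector $\Pi_E$. Set $O=\pm(2\Pi_E-I)$ with a fair random sign. Then $\langle\psi|O|\psi\rangle=\pm1$, so an estimate with error less than one reveals the sign.

Fix the simulator's random string so that it succeeds with probability at least $2/3$ on this distribution. Let $s$ be the least even integer with $s\ge S\ln2+\ln(20Q)$, so that $s\ge4$. Suppose, for a contradiction, that

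$$s\le D^{1-1/(2Q)}/700 .$$

Condition on the whole sequence of $Q$ memory contents. The $U_t$ remain independent. Each is uniform on the set $A_t$ of matrices that take the old memory content to the new one.

At each step, at most $2^S$ such sets partition $O(D)$. The probability of landing in one of measure below $e^{-s}$ is at most $2^Se^{-s}\le1/(20Q)$. Except with probability $1/20$, all $A_t$ therefore have measure at least $e^{-s}$. Consider such a sequence.

Let $F$ be the conditional density of $\psi$. Since $U_Q$ has density at most $e^s$, we have $F\le e^s$ and hence $\|F\|_2^2\le e^s$.

Evaluation at a point has norm $\sqrt{h_\ell}$ on the normalized harmonics of degree $\ell$. Applying Lemma 4 to each of the $Q$ independent stages gives

$$\|F_\ell\|_2^2\le h_\ell\,\theta^{Q\ell}\quad(\ell\le s),\qquad \theta=\frac{6es}D\le\frac{D^{-1/(2Q)}}{40}.$$

In particular, $\sqrt D\,\theta^Q\le1/40$. Splitting Eq. (9) at $\ell=s$ and using Eq. (10),

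$$\|\bar F-1\|_2^2\le\sum_{\substack{2\le\ell<s\\ \ell\text{ even}}}\Big(2e\sqrt{D/\ell}\;\theta^Q\Big)^\ell+\Big(\frac{e^2s}D\Big)^{s/2}\le\frac1{99}+\Big(\frac{e^2}{700}\Big)^2<0.0103 .$$

The conditional density of $E$ is $\bar F$. The $+1$ eigenspace of $O$ is $E$ for one sign and $E^\perp$ for the other, and the map $E\mapsto E^\perp$ preserves the uniform measure. The two conditional laws of $O$ are therefore within total variation distance $\|\bar F-1\|_2<0.102$ of each other.

The success probability is thus at most $\frac12+0.051+\frac1{20}<\frac23$, a contradiction. Hence $s>D^{1-1/(2Q)}/700$. Since $S\ge S\ln2>s-\ln(20Q)-2$, the lower bound follows. ∎
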